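\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=0.92in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist{leftmargin=2.6em,itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\F}{\mathbf F_\Phi}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\GG}{\mathcal G_\Phi}
\newcommand{\Cacc}{\mathcal C(M)}
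\newcommand{\tPhi}{\widetilde\Phi}

\title{A Short Existence Proof for Surfaces with\\ Prescribed Anisotropic Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth even elliptic integrand on a closed Riemannian
three-manifold $M$. Jiao and Zou proved that, for $h$ in an open dense
subset of $C^\infty(M)$, some Caccioppoli set is bounded by a nonempty,
smooth, closed, almost embedded surface of anisotropic mean curvature $h$.
We give a short proof of this theorem that does not use Almgren--Pitts
theory.

The main ingredient is a mountain pass over finite chains of sets whose
consecutive terms differ in a small ball. It yields either an embedded
solution, or a boundary with bounded mass ratios that is smooth and stable
outside three arbitrarily small balls. Apart from textbook material, the
only result we quote is the interior regularity of minimizers.
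\end{abstract}

\section{Introduction}

Consider a closed Riemannian manifold $(M^3,g)$ carrying a smooth even
elliptic integrand $\Phi$. For $h\in C^\infty(M)$ and a Caccioppoli set
$E\subset M$, put
\[
\F(E)=\int_{\partial^*E}\Phi(x,\nu_E)\dd\HH^2,
\qquad
\A_{\Phi,h}(E)=\F(E)-\int_Eh\dd V_g.
\]
A smooth boundary is critical for $\A_{\Phi,h}$ exactly when its
anisotropic mean curvature, computed with the outer normal, equals $h$.
The absolute minimizer may be $\varnothing$ or $M$, so one looks for
nontrivial critical points by min--max methods.

For the area integrand, closed minimal hypersurfaces were constructed by
Almgren, Pitts \cite{Pit81} and Schoen and Simon \cite{SS81}. Zhou and Zhu
treated constant mean curvature \cite{ZZ19} and then generic prescription
functions \cite{ZZ20}.

For other integrands there is in general no monotonicity formula, and local
area bounds have to come from elsewhere. De Philippis and De Rosa
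\cite{DD24} obtained surfaces of constant anisotropic mean curvature with
one possible singular point. De Philippis, De Rosa and Li \cite{DDL24}
removed that point by building optimal nested sweepouts with uniform
mass-ratio bounds. De Rosa, Halavati and Wang \cite{DHW26} removed it
without such sweepouts, under further hypotheses on $\Phi$. Jiao and Zou
\cite{JZ26} extended \cite{DDL24} to nonconstant $h$, and applied this
extension to Morse index and multiplicity in \cite{JZ26b}.

Our purpose is to give a simpler proof of their main theorem
\cite[Theorem~1.1]{JZ26}.

\begin{theorem}[Existence of anisotropic PMC surfaces]\label{thm:main}
For every smooth even elliptic integrand $\Phi$ on a closed Riemannian
manifold $(M^3,g)$, there is an open dense set $\GG\subset C^\infty(M)$
with the following property. For each $h\in\GG$ there is a Caccioppoli set
$\Omega$ whose boundary $\Sigma=\partial\Omega$ is a nonempty, smooth,
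closed, almost embedded surface of anisotropic mean curvature $h$ with
respect to the outer unit normal of $\Omega$.
\end{theorem}

Our set $\GG$ contains all the $\Phi$-good functions of \cite{JZ26} and
all nonzero constants. We do not address the separate assertion of
\cite[Theorem~4.8]{JZ26} that a solution realizes the width defined by
continuous sweepouts.

The proof in \cite{JZ26} uses the nested sweepouts of \cite{DDL24}, Pitts'
combinatorial argument, almost-minimizing varifolds, and the gluing of
successive replacements. The gluing in turn needs tangent varifolds,
barriers, an Allard-type regularity theorem and unique continuation. None
of these appears below. They are replaced by Theorem~\ref{thm:minmax},
which is proved by cutting and pasting sets of finite perimeter, together
with the regularity of minimizers \cite{SSA77,Bom82}.

The argument runs as follows. If a set other than $\varnothing$ and $M$
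minimizes $\A_{\Phi,h}$ near every point, its boundary is already a
solution. Suppose there is no such set. Fix a small $r$, allow a set to be
changed arbitrarily in one ball of radius $r$ at a time, and let $W$ be
the mountain pass level between $\varnothing$ and $M$ for these moves.
Below level $W$ there are then just two classes of sets, that of
$\varnothing$ and that of $M$. Some member of the first agrees with a
member of the second outside three balls. Minimizing among such pairs
gives a boundary that is smooth and stable in the whole complement of the
three balls, so nothing has to be glued. Moreover, no member of the first
class contains a member of the second, and this gives the mass-ratio
bound. It remains to let $r\to0$ and remove at most three singular points.

Several ideas are taken from earlier work. Discrete families go back to
Almgren and Pitts \cite{Pit81}, and replacement in small balls to Birkhoff
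\cite{Bir17}. Unions and intersections are used to order sweepouts in
\cite{CL20,CLS22}, and the idea of deriving area bounds from such an order
is due to \cite{DDL24}. Separating off the case in which a stable solution
exists is a familiar device; see for instance \cite{Son18}. The closest
analogue of our alternative that we know is due to Chodosh, Liokumovich
and Spolaor \cite{CLS22}: their min--max minimal hypersurface is stable if
it has a point where it is not homotopy minimizing to either side. Their
proof takes Almgren--Pitts regularity as an input. Our genericity argument
is a finite-dimensional form of the one in \cite{JZ26}. The curvature
estimate and the removal of singular points follow known methods
\cite{Sim77,Whi87,DD24}, and we include their proofs.

Section~\ref{sec:prelim} fixes notation and lists the facts we quote.
Section~\ref{sec:generic} defines $\GG$ and treats touching sheets.
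Section~\ref{sec:minmax} contains the min--max construction and the proof
of Theorem~\ref{thm:main}. The variation formulas are derived in
Appendix~\ref{app}.

\section{Preliminaries on sets and anisotropic surfaces}\label{sec:prelim}

The set $\GG$ will be defined by a local condition, and it is enough to
find $\Omega$ in one component of $M$. We therefore assume that $M$ is
connected.

\subsection{Notation and conventions}

\begin{itemize}
\item $B_\rho(x)$ is an open geodesic ball, and $UM$ is the unit tangent
bundle. We fix $\rho_0\in(0,1)$ smaller than a tenth of the injectivity
radius.
\item $\Cacc$ is the space of Caccioppoli sets with the metric
$\Vol(E\triangle E')$. Equalities and inclusions involving such sets are
understood modulo null sets.
\item $\partial^*E$ is the reduced boundary, $\nu_E$ the outer normal, and
$\partial E$ the closure of $\partial^*E$.
\item $\A=\A_{\Phi,h}$, and $\F(E;O)$ is the part of $\F(E)$ carried by a
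Borel set $O$. We also put $m=\max\{\A(\varnothing),\A(M)\}$.
\item $S=\nabla\nu$ is the shape operator of a surface with unit normal
$\nu$.
\item $C$ and $c$ are positive constants that may change from line to
line. Unless we say otherwise, they depend only on $(M,g,\Phi,h)$.
\end{itemize}

\subsection{Anisotropic energies}

Let $\tPhi$ be the one-homogeneous extension to $TM$ of the smooth even
function $\Phi:UM\to(0,\infty)$. Ellipticity means that, for some
$\lambda\ge1$,
\begin{equation}\label{eq:elliptic}
\lambda^{-1}\le\Phi\le\lambda,\qquad
\lambda^{-1}|w|^2\le D^2_{vv}\tPhi(x,\nu)[w,w]\le\lambda|w|^2
\quad\text{for }(x,\nu)\in UM,\ w\perp\nu.
\end{equation}
In particular $\tPhi(x,\cdot)$ is convex. We use the following textbook
facts \cite{AFP00,Mag12}.
\begin{enumerate}[label=(P\arabic*)]
\item For open $O$, the function $\F(\cdot\,;O)$ is lower semicontinuous
on $\Cacc$. The sublevel sets $\{\A\le a\}$ are compact.
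\item If $O$ is open and $E\triangle E'\Subset O$, then $\A(E')-\A(E)$
depends only on $E\cap O$ and $E'\cap O$.
\item $\A(E\cup E')+\A(E\cap E')\le\A(E)+\A(E')$.
\item $\F(E)\ge c\min\{\Vol(E),\Vol(M\setminus E)\}^{2/3}$.
\end{enumerate}

If $Y$ is a finite union of balls of radius at most $\rho_0$, write
\[
[E,E']_Y=(E\cap Y)\cup(E'\setminus Y).
\]
Let $D(E,E')$ be the complement of the set of points where $E$ and $E'$
both have density $0$ or both have density $1$. Its volume is
$\Vol(E\triangle E')$. Outside $D(E,E')$ the set $[E,E']_Y$ has density
$0$ or $1$, so its reduced boundary lies in $D(E,E')$. Therefore
\begin{equation}\label{eq:cut}
\F([E,E']_Y)\le\F(E;Y)+\F(E';M\setminus Y)
+\lambda\HH^2\bigl(D(E,E')\cap\partial Y\bigr).
\end{equation}

\subsection{Anisotropic PMC surfaces}

The anisotropic mean curvature $H_\Phi$ of a surface with unit normal
$\nu$ is defined by requiring that the first variation of $\F$ along
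$\zeta\nu$ be $\int H_\Phi\zeta$. Since $\Phi$ is even, $H_\Phi$ changes
sign with $\nu$. By Appendix~\ref{app},
\begin{equation}\label{eq:H}
H_\Phi=\tr\bigl(D^2_{vv}\tPhi(x,\nu)\circ S\bigr)+b(x,\nu),
\qquad b\in C^\infty(UM).
\end{equation}
An immersed surface with a unit normal for which $H_\Phi=h$ is called
\emph{$h$-APMC}. For a graph in local coordinates, this is an elliptic
equation $a^{ij}(y,u,Du)D_{ij}u=a^0(y,u,Du)$ with smooth coefficients.

On an $h$-APMC surface the principal curvatures satisfy
$a_1\kappa_1+a_2\kappa_2=h-b$ with $a_1,a_2\in[\lambda^{-1},\lambda]$.
Squaring and dividing by $a_1a_2$, we get
\begin{equation}\label{eq:gauss}
|S|^2+2\lambda^2\det S\le C.
\end{equation}

A set $E$ is \emph{locally minimizing} in an open set $O$ if each point of
$O$ has a neighborhood $B$ such that $\A(E)\le\A(E')$ whenever
$E\triangle E'\Subset B$.

\begin{theorem}[Regularity of minimizers \cite{SSA77,Bom82}]\label{thm:reg}
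If $E$ is locally minimizing in $O$, then $\partial E\cap O$ is a smooth
properly embedded surface in $O$, with $E$ locally on one side. It is
$h$-APMC with respect to $\nu_E$.
\end{theorem}

Indeed, near any point $h=\operatorname{div}X$ for a small smooth vector
field $X$, and $E$ minimizes the elliptic parametric integrand
$\tPhi(x,v)-\langle X(x),v\rangle$. In ambient dimension $n$, the singular
set of such a minimizer is $\HH^{n-3}$-null, and so it is empty for $n=3$.
See also \cite[Section~1.2]{DM15}.

A smooth $h$-APMC boundary $\Sigma=\partial E\cap O$ is \emph{$h$-stable}
if the second variation of $\A$ along $\zeta\nu$ is nonnegative for every
$\zeta\in C_c^\infty(\Sigma)$. We show in Appendix~\ref{app} that in this
case
\begin{equation}\label{eq:stable}
\int_\Sigma|S|^2\zeta^2\le C\int_\Sigma\bigl(|\nabla\zeta|^2+\zeta^2\bigr)
\end{equation}
for all Lipschitz functions $\zeta$ with compact support in $\Sigma$.

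\begin{definition}[Almost embedded boundary]\label{def:almost}
Following \cite{ZZ19}, an immersion $\psi:N\to M$ is an \emph{almost
embedding} if, over a neighborhood of each image point, $N$ is a finite
disjoint union of embedded sheets, each lying weakly on one side of every
other. We say that $\partial\Omega$ is a \emph{closed almost embedded
$h$-APMC surface} if it is the image of an $h$-APMC almost embedding of a
closed surface, and if outside a null set $\psi$ is injective and has
normal $\nu_\Omega\circ\psi$.
\end{definition}

\section{Generic prescriptions and touching sheets}\label{sec:generic}

Genericity serves only to prevent two oppositely oriented sheets from
cancelling in a limit.

\subsection{An open and dense class}

At a point $x$ with $dh_x\ne0$, let $K_h(x)$ be the anisotropic mean
curvature of the level set of $h$ through $x$, with respect to
$\nabla h/|\nabla h|$. By \eqref{eq:H}, this is a smooth function of the
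two-jet of $h$ at $x$. Put $Z(h)=h^{-1}(0)$.

\begin{definition}
The set $\GG$ consists of all $h\in C^\infty(M)$ for which $0$ is a
regular value both of $h$ and of $K_h|_{Z(h)}$.
\end{definition}

This is the $\Phi$-good condition of \cite{JZ26} without the requirement
that $h$ be Morse.

\begin{proposition}\label{prop:generic}
The set $\GG$ is open and dense in $C^\infty(M)$.
\end{proposition}

\begin{proof}
We have $h\notin\GG$ exactly when, at some zero of $h$, either $dh=0$, or
$K_h=0$ and $dh\wedge dK_h=0$. As $M$ is compact, this property passes to
$C^3$ limits. So $\GG$ is open.

For density, embed $M$ in some $\R^L$, and let $\mathcal P$ be the space
of polynomials on $\R^L$ of degree at most two. Given $h$, consider
\[
(x,q)\longmapsto\bigl((h+q)(x),\,K_{h+q}(x)\bigr)
\]
on the open subset of $M\times\mathcal P$ where $d(h+q)_x\ne0$. Adding a
constant to $q$ changes only the first component. Adding $t|\cdot-x|^2$
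preserves the one-jet at $x$, and adds $t$ times a positive definite
operator to the shape operator of the level set. By \eqref{eq:elliptic}
and \eqref{eq:H}, this changes the second component at a positive rate.
The map is thus a submersion. By parametric transversality
\cite[Chapter~3]{Hir76}, for almost every $q$ the origin is a regular
value of $(h+q,K_{h+q})$, and likewise $0$ is a regular value of $h+q$.
For these $q$ we have $h+q\in\GG$.
\end{proof}

\subsection{Touching sheets}

We need less than the touching-set estimates of \cite{ZZ20,JZ26}.

\begin{lemma}\label{lem:touch}
Let $h\in\GG$, and let $u_1\le u_2$ be smooth functions on a disk whose
graphs, in a coordinate cylinder, are $h$-APMC.
\begin{enumerate}[label=(\roman*)]
\item If both normals point up, or both point down, then $u_1<u_2$ or
$u_1\equiv u_2$.
\item Otherwise the two graphs meet in an $\HH^2$-null set.
\end{enumerate}
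\end{lemma}

\begin{proof}
In case (i), $u_2-u_1$ is a nonnegative solution of a homogeneous linear
elliptic equation, and the strong maximum principle applies.

For (ii), observe that two smooth surfaces agree to second order at
$\HH^2$-almost every common point. Indeed, their transverse intersections
form a curve. Near a tangency they are graphs, and if $w$ is the
difference of the graph functions, then $Dw$ and $D^2w$ vanish almost
everywhere on $\{w=0\}$.

Applied to our two graphs, this gives $h=-h$ at almost every common point.
So almost all common points lie in $Z(h)$. Applied to the first graph and
$Z(h)$, it gives $K_h=\pm h=0$ at almost all of them. But
$Z(h)\cap\{K_h=0\}$ is a curve or is empty.
\end{proof}

\section{A discrete min--max construction in dimension three}
\label{sec:minmax}

We first state the outcome of the construction. It holds for every smooth
$h$.

\begin{theorem}[Stability outside three balls]\label{thm:minmax}
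Assume that
\begin{equation}\tag{$*$}\label{eq:star}
\text{$\varnothing$ and $M$ are the only sets that are locally minimizing
in $M$.}
\end{equation}
Then there are $r_0,\gamma,C>0$ such that, for each $r\in(0,r_0)$, one can
find $U\in\Cacc$ and a union $Y$ of three balls of radius $r$ with the
following properties.
\begin{enumerate}[label=(\roman*)]
\item $\partial U\setminus\overline Y$ is a smooth, properly embedded,
$h$-stable $h$-APMC boundary in $M\setminus\overline Y$.
\item $\F(U;B_\rho(x))\le C\rho^2$ whenever $\rho\le\rho_0$ and either
$\rho\ge r$ or $B_\rho(x)\Subset M\setminus\overline Y$.
\item $\A(U)\ge m+\gamma-Cr^2$.
\end{enumerate}
\end{theorem}

The proof occupies the next two subsections, in which \eqref{eq:star} is
assumed.

\subsection{Chains and the discrete width}

With $c$ as in (P4), choose $v\in(0,\Vol(M)/4)$ so small that
$\gamma=cv^{2/3}-2v\|h\|_{C^0}$ is positive. Choose $r_0\le\rho_0$ so that
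all balls of radius $r_0$ have volume less than $v$, and fix
$r\in(0,r_0)$.

\begin{definition}[Chains and width]
Two sets $E,E'\in\Cacc$ are \emph{neighbors} if
$E\triangle E'\subset B_r(x)$ for some $x$. A \emph{chain} is a finite
sequence in which consecutive sets are neighbors. Its \emph{height} is the
largest value of $\A$ on it. The \emph{width} $W$ is the infimum of the
heights of chains from $\varnothing$ to $M$.
\end{definition}

Finitely many balls of radius $r$ cover $M$, so $W<\infty$. A chain from
$\varnothing$ to $M$ contains a set with volume in $[v,2v]$, and a set
whose complement has volume in $[v,2v]$. By (P4), their energies are at
least $\A(\varnothing)+\gamma$ and $\A(M)+\gamma$. Hence
\begin{equation}\label{eq:gap}
W\ge m+\gamma.
\end{equation}

Call two elements of $\{\A<W\}$ \emph{equivalent} if a chain of height
less than $W$ joins them. Let $\UU$ be the class of $\varnothing$ and
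$\VV$ the class of $M$. They are distinct by the definition of $W$. For a
class $\mathcal K$ and $a<W$, write
$\mathcal K_a=\mathcal K\cap\{\A\le a\}$.

\begin{lemma}[Pasting]\label{lem:paste}
Let $E_j,E\in\Cacc$ satisfy $\sum_j\Vol(E_j\triangle E)<\infty$. One can
choose a ball $B(x)$ about each $x\in M$, of radius less than $r$, such
that for every finite union $Y$ of these balls, as $j\to\infty$,
\[
\A([E,E_j]_Y)\le\A(E_j)+\F(E;Y)-\F(E_j;Y)+o(1)\le\A(E_j)+o(1).
\]
\end{lemma}

\begin{proof}
By the coarea formula, $\sum_j\HH^2(D(E,E_j)\cap\partial B_s(x))$ is
integrable in $s\in(0,r)$. Take $B(x)=B_s(x)$ for an $s$ at which the sum
is finite. The first inequality then follows from \eqref{eq:cut}, and the
second from (P1).
\end{proof}

\begin{lemma}[Two classes]\label{lem:two}
For each $a<W$, the set $\{\A\le a\}$ is the disjoint union of the compact
sets $\UU_a$ and $\VV_a$.
\end{lemma}

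\begin{proof}
Let $\mathcal K$ be any class, and let $E_j\in\mathcal K_a$ converge to
$E$. Then $\A(E)\le a$. Pass to a subsequence to which
Lemma~\ref{lem:paste} applies, and cover $M$ by balls
$B(x_1),\dots,B(x_n)$. Put $Y_k=B(x_1)\cup\dots\cup B(x_k)$. The sets
$[E,E_j]_{Y_k}$, $0\le k\le n$, form a chain from $E_j$ to $E$ of height
at most $a+o(1)$. So $E\in\mathcal K_a$, and $\mathcal K_a$ is compact.

If $\mathcal K_a$ is nonempty, let $E$ minimize $\A$ on it. A neighbor of
$E$ with smaller energy would also belong to $\mathcal K_a$, so there is
none. Thus $E$ is locally minimizing, and $\mathcal K$ is $\UU$ or $\VV$
by \eqref{eq:star}.
\end{proof}

\begin{lemma}[Order]\label{lem:order}
No member of $\UU$ contains a member of $\VV$.
\end{lemma}

\begin{proof}
Otherwise, for some $a<W$, the pairs $(U,V)\in\UU_a\times\VV_a$ with
$V\subset U$ form a nonempty compact set. Choose one that minimizes
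$\A(U)+\A(V)$.

Let $B$ be a ball of radius $r$. Let $U'$ minimize $\A$ among the sets
that agree with $U$ outside $B$, and define $V'$ in the same way. Outside
$B$ we have $U'\cup V'=U$ and $U'\cap V'=V$. Therefore
\[
\A(U'\cup V')\ge\A(U'),\qquad \A(U'\cap V')\ge\A(V'),
\]
and (P3) forces equality in both. So $U'\cup V'$ and $U'\cap V'$ are
neighbors of $U$ and $V$ with no larger energies, and they form a
competing pair. By minimality, $\A(U')=\A(U)$ and $\A(V')=\A(V)$.

Since $B$ was arbitrary, $U$ and $V$ are locally minimizing. By
\eqref{eq:star}, $U=\varnothing$ and $V=M$, which contradicts
$V\subset U$.
\end{proof}

\begin{lemma}[Three balls]\label{lem:three}
There are $U\in\UU$ and $V\in\VV$ that agree outside a union of three
balls of radius $r$.
\end{lemma}

\begin{proof}
We claim that, for some $\eta>0$, every set with $\A<W+\eta$ has a
neighbor with $\A<W$. If not, there are sets $E_j$ with $\A(E_j)\to W$ all
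of whose neighbors have energy at least $W$. Pass to a subsequence that
converges to some $E$ and to which Lemma~\ref{lem:paste} applies. Let
$B=B(x)$ and $E'\triangle E\Subset B$. Then $[E',E_j]_B$ is a neighbor of
$E_j$, so by (P2) and Lemma~\ref{lem:paste},
\begin{align*}
W\le\A([E',E_j]_B)&=\A(E')-\A(E)+\A([E,E_j]_B)\\
&\le\A(E')-\A(E)+W+\F(E;B)-\F(E_j;B)+o(1).
\end{align*}
By (P1), this gives $\A(E)\le\A(E')$. So $E$ is locally minimizing, and
$E$ is $\varnothing$ or $M$. Taking $E'=E$ now gives $\F(E_j;B)\to0$.
Finitely many such balls cover $M$, so $\A(E_j)\to\A(E)\le m$. This
contradicts \eqref{eq:gap} and proves the claim.

Take a chain $G_0=\varnothing,G_1,\dots,G_n=M$ of height less than
$W+\eta$. Choose a neighbor $G_k'$ of each $G_k$ with $\A(G_k')<W$, taking
$G_0'=\varnothing$ and $G_n'=M$. By Lemma~\ref{lem:two}, there is a $k$
with $G_k'\in\UU$ and $G_{k+1}'\in\VV$. These sets are joined by the
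three-step chain $G_k',G_k,G_{k+1},G_{k+1}'$.
\end{proof}

\subsection{Stability and the mass-ratio bound}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
By Lemmas~\ref{lem:two} and~\ref{lem:three}, there are $a<W$ and
$Y=\bigcup_{i=1}^3B_r(p_i)$ for which
\[
\{(U,V)\in\UU_a\times\VV_a:\ U\triangle V\subset Y\}
\]
is nonempty and compact. Choose a pair $(U,V)$ in it that minimizes
$\A(U)$. Let $\delta>0$ be the distance between $\UU_a$ and $\VV_a$.

\medskip\noindent\textbf{Step 1.}
Let $U'\triangle U\Subset M\setminus\overline Y$. We claim that
\begin{equation}\label{eq:locmin}
\A(U)\le\A(U')\quad\text{if $U'$ is a neighbor of $U$, or if }
\Vol(U'\triangle U)<\delta.
\end{equation}
Suppose that $\A(U')<\A(U)$, and make the same change in $V$ by setting
$V'=[V,U']_Y$. Then $V'\triangle V=U'\triangle U$, and $\A(V')<\A(V)$ by
(P2). In either case of \eqref{eq:locmin} we get $U'\in\UU_a$ and
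$V'\in\VV_a$: in the first by the definition of the classes, in the second
by Lemma~\ref{lem:two}. Since $U'\triangle V'\subset Y$, this contradicts
the choice of $(U,V)$.

By \eqref{eq:locmin}, $U$ is locally minimizing in
$M\setminus\overline Y$, so Theorem~\ref{thm:reg} applies there. A
compactly supported normal variation changes $U$ by a volume less than
$\delta$ for small times, so \eqref{eq:locmin} also gives $h$-stability.
This proves (i). If $\rho<r$ and
$B_\rho(x)\Subset M\setminus\overline Y$, then \eqref{eq:locmin} with
$U'=U\setminus B_\rho(x)$, together with \eqref{eq:cut}, gives (ii).

\medskip\noindent\textbf{Step 2.}
Let $x\in M$ and $r\le\rho\le\rho_0$. For $0\le s\le\rho$, put
\[
Q_s=B_s(x)\cup\bigcup_{i=1}^3B_s(p_i),\qquad
G_s=Q_s\cup(U\setminus Q_\rho).
\]
The path $s\mapsto G_s$ is continuous in $\Cacc$, with $G_0\subset U$ and
$G_\rho\supset V$. By \eqref{eq:cut},
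\[
\A(G_s)\le a':=\A(U)-\F(U;Q_\rho)+C\rho^2\qquad(0\le s\le\rho).
\]
Suppose that $a'<W$. By Lemmas~\ref{lem:two} and~\ref{lem:order},
$G_0\in\UU_{a'}$ and $G_\rho\in\VV_{a'}$. The path would then join two
disjoint compact sets while staying in their union, which is impossible.
Hence $a'\ge W$, that is,
\[
\F(U;Q_\rho)+\bigl(W-\A(U)\bigr)\le C\rho^2.
\]
Both terms on the left are nonnegative, and $C$ does not depend on $r$.
The bound on the first term completes (ii). The bound on the second, with
$\rho=r$ and \eqref{eq:gap}, gives (iii).
\end{proof}

\subsection{Curvature estimates}

Curvature estimates for stable anisotropic surfaces are known; see
\cite{All83} and \cite[Theorem~2.8]{DD24}. With a mass-ratio bound in
hand, the usual point selection and logarithmic cutoff suffice.

\begin{lemma}\label{lem:schauder}
Let $\psi:N\to M$ be an $h$-APMC immersion, $y\in N$ and
$\sigma\le\rho_0$. Suppose that over $B_{2\sigma}(\psi(y))$ the map $\psi$
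is proper and $|S|\le1/\sigma$. Then $|\nabla^kS|\le C_k\sigma^{-1-k}$
over $B_\sigma(\psi(y))$ for all $k$, and
\[
\sigma^4|S(y)|^4\le C\int_{\psi^{-1}(B_\sigma(\psi(y)))}|S|^2.
\]
\end{lemma}

\begin{proof}
After rescaling by $1/\sigma$, the surface is locally a graph with bounded
$C^2$ norm over a disk of definite size. Schauder estimates for the graph
equation give the derivative bounds. In particular $|S|\ge|S(y)|/2$ on the
intrinsic disk of radius $c\sigma^2|S(y)|$ about $y$. This disk has area
at least $c\sigma^4|S(y)|^2$, and we integrate over it.
\end{proof}

\begin{proposition}[Stable curvature estimate]\label{prop:curv}
Let $\Sigma$ be a properly embedded $h$-APMC surface in an open set $O$
that satisfies \eqref{eq:stable}. Suppose that
$\HH^2(\Sigma\cap B_\rho(x))\le C_0\rho^2$ whenever $\rho\le\rho_0$ and
$B_\rho(x)\Subset O$. If $y\in\Sigma$, $s\le\rho_0$ and $B_s(y)\Subset O$,
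then $|S(y)|\le C/s$, where $C$ may also depend on $C_0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the maximum of $(s-\dist(\cdot,y))|S|$ on
$\Sigma\cap\overline{B_s(y)}$, attained at $x$. It suffices to bound
$\mu$, and we may assume $\mu\ge16$. Put $\tau=(s-\dist(x,y))/2$ and
$\sigma=\tau/\mu$. Then $\sigma|S(x)|=1/2$, and $|S|\le1/\sigma$ on
$\Sigma\cap B_\tau(x)$.

Let $\zeta$ equal $1$ on $B_\sigma(x)$, vanish outside
$B_{\sigma\sqrt\mu}(x)$, and be affine in $\log\dist(\cdot,x)$ in between.
Summing the area bound over dyadic annuli gives
$\int_\Sigma|\nabla\zeta|^2\le C/\log\mu$. Also
$\int_\Sigma\zeta^2\le C_0\tau^2/\mu$. By Lemma~\ref{lem:schauder} and
\eqref{eq:stable},
\[
c\le\int_{\Sigma\cap B_\sigma(x)}|S|^2\le\frac C{\log\mu}+\frac C\mu.
\]
Hence $\mu\le C$.
\end{proof}

\subsection{Removal of isolated singularities}

The next statement is a version of White's removable singularity theorem
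\cite{Whi87}, which is used for the same purpose in \cite{JZ26b}. We prove
it in a form that allows touching sheets. The use of $|x|^2$ as a Morse
function in Step~1 also appears in \cite{DHW26}. Step~2 is the classical
decay estimate for a quasiconformal Gauss map; compare \cite{Sim77}.

\begin{proposition}[Removable singularities]\label{prop:remove}
Let $B$ be a ball about $p$, and let $\psi:N\to B\setminus\{p\}$ be a
proper $h$-APMC immersion. Suppose that distinct points with the same
image have opposite normals, and that near $p$
\[
\operatorname{Area}\bigl(\psi^{-1}(B_\rho(p))\bigr)\le C_0\rho^2,\qquad
|S|\le\frac{C_0}{\dist(\psi,p)},\qquad \int|S|^2<\infty.
\]
Then one can add finitely many points to $N$, all mapped to $p$, so that
$\psi$ becomes a smooth proper $h$-APMC immersion into $B$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\psi$. Take coordinates centered at
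$p$, and write $x$ for the position vector of $N$. In the Euclidean
metric, $\A$ is the functional with elliptic integrand
$\sqrt{\det g}\,\tPhi(x,g^{-1}v)$ and prescription $\sqrt{\det g}\,h$. The
Euclidean shape operator is bounded by $C(1+|S|)$, so the hypotheses are
preserved. We may therefore use Euclidean quantities throughout, including
in \eqref{eq:gauss} and Lemma~\ref{lem:schauder}. Put
\[
e(\rho)=\int_{\{|x|<\rho\}}|S|^2 .
\]
Lemma~\ref{lem:schauder} with $\sigma=c|x|$ gives
\begin{equation}\label{eq:point}
(|x||S|)^4\le Ce(2|x|)\longrightarrow0\qquad\text{as }|x|\to0.
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The ends are annuli.}
The Hessian of $f=|x|^2/2$ on $N$ is $\Id-\langle x,\nu\rangle S$. By
\eqref{eq:point}, there is a regular value $\rho_1$ of $|x|$ such that
$e(\rho_1)\le1$ and $\nabla^2f\ge\frac12\Id$ on $N_1=\{|x|\le\rho_1\}$.
Every critical point of $f$ in $N_1$ is then a nondegenerate local
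minimum. A nonconstant ascending gradient line cannot accumulate at such a
point, so by properness it reaches the compact curve $\{|x|=\rho_1\}$.

The lines issuing from one critical point cross a small level circle
around it. They therefore arrive in an open and compact subset of
$\{|x|=\rho_1\}$, which is a union of components. Different critical
points give disjoint subsets. So there are finitely many critical points,
and after decreasing $\rho_1$ there are none.

It follows that $N_1$ is a finite disjoint union of half-open annuli. Each
is swept out by the circles $\{|x|=t\}$, $0<t\le\rho_1$, and by gradient
lines on which $|x|$ runs through $(0,\rho_1]$. Along such a line,
\[
\frac{\mathrm d}{\mathrm df}|\nabla f|^2
=\frac{2\nabla^2f(\nabla f,\nabla f)}{|\nabla f|^2}\ge1.
\]
Thus $|\nabla f|^2\ge f$, and the gradient lines have speed at most
$\sqrt2$ when parametrized by $|x|$.

\medskip\noindent\textbf{Step 2.} \emph{The curvature decays.}
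Put $\ell(t)=\int_{\{|x|=t\}}|S|$. By the coarea formula, the
Cauchy--Schwarz inequality and the area bound, for each small $\rho$ there
is a $t\in(\rho,2\rho)$ with
\begin{equation}\label{eq:slice}
\ell(t)^2\le C\bigl(e(2\rho)-e(\rho)\bigr).
\end{equation}
In particular $\liminf_{t\to0}\ell(t)=0$.

Let $N'$ be one of the annuli, and let $s<t$ satisfy
$\ell(s),\ell(t)\le1/10$. The Gauss map $\nu$ sends each boundary circle
of $N'\cap\{s\le|x|\le t\}$ into a spherical cap of radius $1/10$. The
image $\nu(N')$ has area at most $e(\rho_1)\le1$. Choose a point $q$ of
the sphere outside this image and the two caps, and write the area form of
the sphere as $d\beta$ away from $q$. A closed curve of length $l$ in
either cap bounds a geodesic cone of area at most $Cl^2$ in that cap, so
the integral of $\beta$ over it is at most $Cl^2$ in absolute value. Since
$\det S$ is the Jacobian of $\nu$, Stokes' theorem gives
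\[
\biggl|\int_{N'\cap\{s<|x|<t\}}\det S\biggr|
\le C\bigl(\ell(s)^2+\ell(t)^2\bigr).
\]

Now take $t$ as in \eqref{eq:slice}, integrate \eqref{eq:gauss} over
$\{s<|x|<t\}$, and let $s\to0$ with $\ell(s)\to0$. For all small $\rho$ we
obtain
\[
e(\rho)\le C\bigl(e(2\rho)-e(\rho)\bigr)+C\rho^2.
\]
Thus $e(\rho)\le\theta e(2\rho)+\rho^2$ for some $\theta\in[\frac12,1)$,
and so $e(\rho)+\rho^2\le\theta\bigl(e(2\rho)+(2\rho)^2\bigr)$. Iterating
gives $e(\rho)\le C\rho^{4\alpha}$ for some $\alpha\in(0,1)$. By
\eqref{eq:point},
\begin{equation}\label{eq:decay}
|S|\le C|x|^{\alpha-1}.
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{The ends are smooth graphs.}
By \eqref{eq:decay} and Step~1, $\nu$ has a limit as $|x|\to0$ along each
gradient line in $N'$. Since $\liminf_{t\to0}\ell(t)=0$, the limit $\nu_0$
is the same for all these lines. Integrating along them gives, in turn,
\[
|\nu-\nu_0|\le C|x|^\alpha,\qquad
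|\langle x,\nu_0\rangle|\le C|x|^{1+\alpha}.
\]
Decrease $\rho_1$ so that $|\nu-\nu_0|\le\frac12$ and
$|\langle x,\nu_0\rangle|\le\frac12|x|$ on $N'$. The orthogonal projection
$\pi$ to $\nu_0^\perp$ is then a local diffeomorphism on $N'$, with
$\frac12|x|\le|\pi x|\le|x|$. Over the punctured disk
$\{0<|y|<\rho_1/2\}$ it is proper, and hence a finite covering.

No two normals on $N'$ are opposite, so $\psi$ is injective on $N'$. The
points of a fiber thus have distinct heights, and ordering them by height
trivializes the covering. Each sheet is the graph of a function $u$ on the
punctured disk with
\[
|u|\le C|y|^{1+\alpha},\qquad |Du|\le C|y|^\alpha,\qquad
|D^2u|\le C|y|^{\alpha-1}.
\]
So $u$ extends to a $C^{1,\alpha}\cap W^{2,2}$ function on the disk that
solves the graph equation almost everywhere. Viewed as a linear equation,
this has H\"older continuous coefficients and right-hand side. By
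\cite[Theorem~9.19]{GT01} and bootstrapping, $u$ is smooth. We add one
point to $N$ for each sheet.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:generic}, it suffices to construct $\Omega$ for a
given $h\in\GG$. If \eqref{eq:star} fails, let $\Omega\ne\varnothing,M$ be
locally minimizing. Its boundary is nonempty by (P4), and it is a smooth
closed embedded $h$-APMC surface by Theorem~\ref{thm:reg}.

Assume now that \eqref{eq:star} holds. Apply Theorem~\ref{thm:minmax} with
radii $r_j\to0$ to obtain $U_j$ and $Y_j$, and put
$\Sigma_j=\partial U_j\setminus\overline{Y_j}$. By part (ii), the
perimeters of the $U_j$ are bounded. After passing to a subsequence,
$U_j\to\Omega$ in $\Cacc$, and the centers of the three balls converge.
Let $P$ be the set of their limits.

\medskip\noindent\textbf{Step 1.} \emph{The limit away from $P$.}
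Proposition~\ref{prop:curv} gives $|S|\le C/\dist(\cdot,Y_j)$ on
$\Sigma_j$. By Lemma~\ref{lem:schauder} and the area bound, a subsequence
converges smoothly in $M\setminus P$, locally as a finite union of graphs.
Limit sheets through a common point are tangent there, because the
$\Sigma_j$ are embedded. Hence each $x\notin P$ is the center of a
coordinate cylinder in which, for large $j$, $\Sigma_j$ consists of
$k\ge0$ disjoint graphs that converge to $h$-APMC graphs
$u_1\le\dots\le u_k$ through $x$.

Since $\Sigma_j$ bounds $U_j$, the normals of these graphs point
alternately up and down. If $k\ge3$, Lemma~\ref{lem:touch}(i) gives
$u_1\equiv u_3$. Then $u_1\equiv u_2$, contrary to
Lemma~\ref{lem:touch}(ii). So $k\le2$, and if $k=2$ the two graphs meet in
a null set. In the cylinder, $U_j$ fills alternate regions between its
graphs, so $\Omega$ fills alternate regions between the limit graphs.
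Therefore $\partial\Omega$ is the union of the limit graphs there, and
their normal is $\nu_\Omega$ away from the contact set.

Let $N\subset UM$ be the set of limits of pairs $(x_j,\nu_{U_j}(x_j))$,
$x_j\in\Sigma_j$, whose base point is not in $P$. Over each cylinder, $N$
is the disjoint union of the $k$ graphs lifted by their normals. Thus $N$
is a smooth surface, and the projection $\psi:N\to M\setminus P$ is a
proper $h$-APMC almost embedding onto $\partial\Omega\setminus P$.
Distinct points with the same image have opposite normals.

\medskip\noindent\textbf{Step 2.} \emph{The limit is nonempty.}
Suppose that $N=\varnothing$. For each small $\rho$, the boundary
$\partial U_j$ then eventually lies in the $\rho$-neighborhood of $P$. By
Theorem~\ref{thm:minmax}(ii), $\F(U_j)\to0$. Hence $\Omega$ is
$\varnothing$ or $M$, and $\A(U_j)\to\A(\Omega)\le m$. This contradicts
Theorem~\ref{thm:minmax}(iii).

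\medskip\noindent\textbf{Step 3.} \emph{Extension across $P$.}
For small $\rho$, let $\zeta$ be a cutoff that vanishes where
$\dist(\cdot,P)\le\rho$, equals $1$ where $\dist(\cdot,P)\ge2\rho$, and
has $|\nabla\zeta|\le1/\rho$. For large $j$, \eqref{eq:stable} and
Theorem~\ref{thm:minmax}(ii) give $\int_{\Sigma_j}|S|^2\zeta^2\le C$, with
$C$ independent of $\rho$. Letting $j\to\infty$ and then $\rho\to0$, we
find $\int_N|S|^2<\infty$. The area and curvature bounds also pass to the
limit. By Proposition~\ref{prop:remove}, $\psi$ extends to a smooth
$h$-APMC immersion of a closed surface. Its image is the closure of
$\partial\Omega\setminus P$, which is $\partial\Omega$ because points
carry no perimeter.

It remains to check almost embeddedness at $p\in P$. Any two sheets
through $p$ are tangent there, since otherwise they would also cross at
nearby points. Write them as graphs over a small disk centered at $0$, and
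let $w$ be the difference of the graph functions. By Step~1, each point of
the punctured disk has a neighborhood on which $w\ge0$ or $w\le0$, and $w$
vanishes on no open set. So the interiors of $\{w\ge0\}$ and $\{w\le0\}$
are disjoint and cover the punctured disk. By connectedness, $w$ does not
change sign. Thus $\partial\Omega$ satisfies Definition~\ref{def:almost}.
\end{proof}

\appendix
\section{Derivation of the variation formulas}\label{app}

We prove \eqref{eq:H} and \eqref{eq:stable}. Both are known; for the
latter, compare \cite[Lemma~A.5]{DM17}.

Let $\Sigma=\partial E\cap O$ be smooth. For $x\in\Sigma$, put
$c_x(z)=\exp_x(z\nu)$, and identify the tangent spaces along $c_x$ by
parallel transport. By the Jacobi equation, the differential of
$x\mapsto c_x(z)$ is an endomorphism $T_z=\Id+zS+O(z^2)$ of $T_x\Sigma$,
with
\[
\det T_z=1+z\tr S
+z^2\bigl(\det S-\tfrac12\operatorname{Ric}(\nu,\nu)\bigr)+O(z^3).
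\]
Let $\zeta\in C_c^\infty(\Sigma)$ and $u=t\zeta$, and let $E_t$ be
obtained from $E$ by moving $\Sigma$ to the graph $\{c_x(u(x))\}$. The
unit normal of this graph, multiplied by the area Jacobian, is
$(\det T_u)\bigl(\nu-(T_u^{*})^{-1}\nabla u\bigr)$. Hence
\[
\A(E_t)-\A(E)=\int_\Sigma\Bigl[
\tPhi\bigl(c_x(u),\nu-(T_u^{*})^{-1}\nabla u\bigr)\det T_u-\Phi(x,\nu)
-\int_0^uh(c_x(z))\det T_z\dd z\Bigr],
\]
where $(T_u^{*})^{-1}\nabla u=t\nabla\zeta-t^2\zeta S\nabla\zeta+O(t^3)$.

Write $\xi=D_v\tPhi(x,\nu)$, and let $D_x\tPhi$ be the horizontal
gradient. The coefficient of $t$ in the integrand is
\[
\bigl(\langle D_x\tPhi,\nu\rangle+\Phi\tr S-h\bigr)\zeta
-\langle\xi,\nabla\zeta\rangle.
\]
Integrating by parts and using $\langle\xi,\nu\rangle=\Phi$, we get
$H_\Phi=\operatorname{div}_\Sigma\xi+\langle D_x\tPhi,\nu\rangle$. The
chain rule turns this into \eqref{eq:H}.

In the coefficient of $t^2$, the only term quadratic in $S$ is
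$\Phi(\det S)\zeta^2$. Every term linear in $S$ carries a factor $\zeta^2$
or $\zeta\nabla\zeta$. If $\Sigma$ is $h$-APMC and $h$-stable, it follows
that
\[
0\le\int_\Sigma\Phi(\det S)\zeta^2
+C\int_\Sigma\Bigl(|S||\zeta|\bigl(|\zeta|+|\nabla\zeta|\bigr)
+\zeta^2+|\nabla\zeta|^2\Bigr).
\]
By \eqref{eq:gauss}, $\Phi\det S\le C-|S|^2/(2\lambda^3)$. Young's
inequality now gives \eqref{eq:stable} for smooth $\zeta$, and the
Lipschitz case follows by approximation.

\end{document}
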